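# The Todd correction in the formality theorem for 𝔤-manifolds: classification, and strict equivariance without an invariant connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Stiénon and Xu proved that, on a $\mathfrak g$-manifold, the Hochschild–Kostant–Rosenberg map twisted by the square root of the Todd cocycle extends to an $L_\infty$ quasi-isomorphism. We determine all characteristic series for which this theorem holds. We also construct a formality morphism that depends only on a projective structure, a conformal structure, or any other almost Hermitian symmetric structure. For actions preserving such a structure, formality is strictly equivariant and needs no Todd correction, even when the Atiyah and Todd classes are nonzero.

## 1. Introduction

### Notation

We work over $\mathbb R$ and use the Koszul sign rule. For a manifold $M$ of dimension $n$, let $T=T_{\rm poly}(M)$ and $D=D_{\rm poly}(M)$. The letter $L$ denotes either dgla, and $d_H$ its differential, which is zero on $T$. Polyvector fields are written as functions of coordinates $x^i$ and odd variables $\psi_i=\partial/\partial x^i$.

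Let a finite-dimensional Lie algebra $\mathfrak g$ act on $M$. A basis acts by vector fields $X_a$, with Lie derivatives $\mathcal L_a$, and $\xi^a$ is the dual basis. Write $C(\mathfrak g,L)=\Lambda\mathfrak g^*\otimes L$ for the Chevalley–Eilenberg dgla and $H(\mathfrak g,L)$ for its cohomology. A torsion-free connection $\nabla$ has Atiyah cocycle
$$R^i_{lj}=\xi^a(\mathcal L_a\nabla)^i_{lj}.$$

Let $\mathcal S=\mathbb R[[s_1,s_2,\dots]]$, completed by weight, where $s_k$ has weight $k$. Given odd coefficients $A^i_{lj}$, form the matrix of commuting operators $\mathbf A^i_j=A^i_{lj}\,\partial/\partial\psi_l$. For $P\in\mathcal S$ put
$$P(A)=P(\operatorname{tr}\mathbf A,\operatorname{tr}\mathbf A^2,\dots).$$
Terms of weight greater than $n$ act by zero. Thus $P(R)$ is contraction with a characteristic cocycle, and is a degree zero chain endomorphism of $C(\mathfrak g,T)$. The square root of the Todd series is
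$$\mathrm{td}^{1/2}=\exp\Big(\frac{s_1}{4}-\sum_{k\ge1}\frac{B_{2k}}{4k\,(2k)!}\,s_{2k}\Big),$$
where the $B_{2k}$ are the Bernoulli numbers.

### Known results

**Theorem 0** (Liao–Stiénon–Xu [1], proved in [2]). *For every $\mathfrak g$-manifold and torsion-free connection, $\mathrm{hkr}\circ\mathrm{td}^{1/2}(R)$ is the first Taylor coefficient of an $L_\infty$ quasi-isomorphism $C(\mathfrak g,T)\to C(\mathfrak g,D)$. It is multiplicative up to homotopy and induces an isomorphism of Gerstenhaber algebras.*

This builds on Kontsevich [4] and Calaque–Van den Bergh [5]. It has been extended, with the same correction, to Lie pairs [2] and to dg manifolds and their calculi [3].

For smooth algebraic varieties, Dolgushev–Rogers–Willwacher [6, Theorem 9.2] showed that the correction may be changed by exponentials of odd Chern characters, as predicted by Kontsevich. This gives a sufficient condition on the correction.

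A strictly equivariant formality morphism $T\to D$ was constructed by Dolgushev [7, Theorem 5] for actions preserving an affine connection. For a $\mathfrak g$-manifold, this hypothesis says that the Atiyah class vanishes.

### New results

**Theorem A.** *For $P\in\mathcal S$ with constant term $1$, the following are equivalent. Conditions (a)–(c) are required for all $\mathfrak g$, all $\mathfrak g$-manifolds and all torsion-free connections.*

- *(a) $\mathrm{hkr}\circ P(R)$ is the first Taylor coefficient of an $L_\infty$ quasi-isomorphism $C(\mathfrak g,T)\to C(\mathfrak g,D)$, and is multiplicative up to homotopy.*
- *(b) $\mathrm{hkr}\circ P(R)$ preserves brackets in cohomology.*
- *(c) $\mathrm{hkr}\circ P(R)$ preserves products in cohomology.*
- *(d) For some constants $a_3,a_5,\dots$,*
$$P\equiv \mathrm{td}^{1/2}\exp(a_3s_3+a_5s_5+\cdots)\pmod{s_1}.$$

*It suffices to test (b) or (c) on abelian Lie algebras acting on vector spaces by quadratic vector fields. Two series induce the same map in cohomology for all $\mathfrak g$-manifolds if and only if they are congruent modulo $s_1$.*

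For the second theorem, let $\mathfrak s=\mathfrak s_{-1}\oplus\mathfrak s_0\oplus\mathfrak s_1$ be a graded real simple Lie algebra with $\mathfrak s_{\pm1}\neq0$. Let $H=H_0\ltimes\exp\mathfrak s_1$ be a corresponding parabolic group. An *almost Hermitian symmetric (AHS) geometry* is a principal $H$-bundle $\mathcal G\to M$ with an $\mathfrak s$-valued Cartan connection $\varpi$. Its curvature is arbitrary.

Projective structures ($n\ge2$), conformal structures of any signature ($n\ge3$), and almost Grassmannian and almost quaternionic structures determine such geometries canonically [10]. An action *preserves* the geometry if it lifts to an action by automorphisms, or infinitesimal automorphisms, of $(\mathcal G,\varpi)$. A construction is *natural* if it commutes with restriction to open sets and with isomorphisms.

**Theorem B.** *Let $M$ carry an AHS geometry.*

1. *There is a natural $L_\infty$ quasi-isomorphism $U:T\to D$, with polydifferential Taylor coefficients, such that $U_1=\mathrm{hkr}$.*
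2. *If $\mathfrak g$ preserves the geometry, then $\mathrm{id}\otimes U:C(\mathfrak g,T)\to C(\mathfrak g,D)$ is an $L_\infty$ quasi-isomorphism. The untwisted map $\mathrm{hkr}$ is multiplicative up to homotopy and induces an isomorphism of Gerstenhaber algebras.*
3. *If a group $G$ preserves the geometry, then $U$ restricts to an $L_\infty$ quasi-isomorphism $T^G\to D^G$. The same holds for Lie algebras.*

Quasi-isomorphisms induce bijections on gauge classes of formal Maurer–Cartan elements [4, §4]. Hence, in the setting of (3), every invariant Poisson structure has an invariant star product. Moreover, invariant star products are classified by invariant formal Poisson structures, up to invariant equivalence on both sides.

An invariant connection determines an invariant projective structure. For $n\ge2$, Theorem B therefore contains Dolgushev's equivariant theorem, and the following example shows that it is strictly stronger.

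**Example.** Let $\mathfrak g=\mathfrak{sl}_{n+1}$ act on $\mathbb{RP}^n$. In an affine chart it contains $X=x^1\sum_i x^i\partial_i$. For the flat connection, the trace of $\mathcal L_X\nabla$ is $(n+1)\,dx^1$. On the other hand, $\mathcal L_X\alpha$ vanishes at the origin for every one-form $\alpha$. So the weight one part of the Todd class is nonzero, and no invariant connection exists. Theorem B still applies.

Some hypothesis in Theorem B is necessary. The series $P=1$ violates condition (d), so there are abelian actions for which no equivariant $L_\infty$ morphism extends $\mathrm{hkr}$.

To my knowledge, the classification in Theorem A and all of Theorem B are new. The sufficiency of the odd classes adapts the graph argument of [6]; see also Jost [9]. Section 2 is a version with parameters of the Fedosov–Dolgushev construction [7]. The use of Casimir operators to split filtrations comes from [11] and from equivariant symbol calculus [12, 13]. The projectively and conformally invariant star products of [14, 15] address a different question, namely the canonical bracket on $T^*M$.

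## 2. Formality with a variable connection

### 2.1. Modifying $L_\infty$ morphisms

A *contraction* for a dgla morphism $j:K\to K'$ consists of a chain map $p:K'\to K$ and a degree $-1$ map $h:K'\to K'$ with
$$pj=1,\qquad hj=0,\qquad 1-jp=dh+hd.$$
The next lemma is standard.

**Lemma 1.** *Let $F:K_0\to K'$ be an $L_\infty$ morphism of dglas.*

*(i) Every chain map homotopic to $F_1$ is the first coefficient of an $L_\infty$ morphism.*

*(ii) A contraction for $j:K\to K'$ yields an $L_\infty$ morphism $K_0\to K$ with first coefficient $pF_1$. Each coefficient is a finite universal expression in $F,j,p,h$ and the dgla operations.*

*Proof.* The morphism $F$ is a Maurer–Cartan element of the convolution dgla $\prod_{k\ge1}\operatorname{Hom}(S^k(K_0[1]),K')$, which is complete for the arity filtration. Let $d_0$ be the arity-preserving part of its differential. A gauge transformation by a degree zero element $\lambda$ of arity $k$ leaves lower coefficients unchanged and replaces $F_k$ by $F_k-d_0\lambda$. Taking $k=1$ proves (i).

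For (ii), suppose that $F_1,\dots,F_{k-1}$ take values in $jK$. By the Maurer–Cartan equation, so does $d_0F_k$. The choice $\lambda=hF_k$ replaces $F_k$ by
$$jpF_k+h\,d_0F_k=jpF_k.$$
Do this successively for $k=1,2,\dots$. The limit takes values in $jK\cong K$. ∎

### 2.2. Coefficients depending on a section

Let $W\to M$ be an affine bundle. Let $\mathcal B_W$ be the bundle of polynomial differential forms along the fibres of $J^\infty W\to M$, with fibrewise differential $\delta$. Locally it is freely generated over $C^\infty(M)$ by jet coordinates $w_\alpha$ and their differentials $\delta w_\alpha$. Give both generators weight $|\alpha|+1$. The resulting increasing filtration is intrinsic. Sections are required to have bounded weight, and polydifferential operators bounded order.

The total derivatives $\partial_i^{\rm tot}$ commute with each other and with $\delta$. Using them in the Schouten and Gerstenhaber brackets makes
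$$L_W=\Gamma(\mathcal B_W)\otimes_{C^\infty(M)}L$$
a dgla with differential $\delta+d_H$. It contains $L$ as a sub-dgla.

**Lemma 2.** *Suppose the action of $\mathfrak g$ lifts to an action on $W$ by infinitesimal affine bundle automorphisms. For a section $w$ of $W$, the substitution*
$$w_\alpha\mapsto\partial^\alpha w,\qquad \delta w_\alpha\mapsto\xi^a\,\partial^\alpha(\mathcal L_aw)$$
*defines a $\Lambda\mathfrak g^*$-linear dgla morphism $\mathrm{ev}_w:C(\mathfrak g,L_W)\to C(\mathfrak g,L)$.*

*Proof.* The substitution turns total derivatives into ordinary derivatives. It therefore preserves brackets and commutes with $d_H$. For $b\in\Gamma(\mathcal B_W^0)$, the chain rule gives
$$X_a(b(w))=(\mathcal L_ab)(w)+\delta b(w;\mathcal L_aw).$$
Thus $\mathrm{ev}_w(d_{CE}+\delta)=d_{CE}\,\mathrm{ev}_w$ on $b$. Both sides then vanish on $(d_{CE}+\delta)b$, and they agree on $\Lambda\mathfrak g^*$ and on $L$. These elements generate locally, so the Leibniz rule finishes the proof. ∎

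Let $\mathrm{Conn}$ be the affine bundle of torsion-free connections, with fibre coordinates $\Gamma^i_{lj}$. In this case $\mathrm{ev}_\nabla(\delta\Gamma)=R$.

### 2.3. Local input

Consider an $L_\infty$ morphism $F$ from formal polyvector fields on $\mathbb R^n$ to formal polyvector fields or formal polydifferential operators. Call it *admissible* if:

- its coefficients are $GL_n$-equivariant polydifferential operators with constant coefficients;
- $F_1$ is the identity on vector fields;
- for $k\ge2$, $F_k$ vanishes if all its arguments are vector fields, or if one is a linear vector field.

We use two published results.

**(K)** There is an admissible morphism to polydifferential operators with $F_1=\mathrm{hkr}$ ([4, §7]; [7, Theorem 1]).

Next, a graph with ordered edges defines an operation on polyvector fields in variables $y,\psi$. Place an argument at each vertex and sum over all directions of the edges. Each edge applies $\partial/\partial\psi_i$ at its tail and $\partial/\partial y^i$ at its head, summed over $i$. Multiply the results and symmetrize in the arguments. Degree zero cocycles in Kontsevich's graph complex give $L_\infty$ derivations of the Schouten algebra in this way [6, 8].

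**(W)** For each odd $k\ge3$ there is such a cocycle $\Xi^{(k)}$ with the following properties. Its graphs have $k+1$ vertices, $2k$ edges, no loops or multiple edges, and all valences at least three. The wheel with $k$ spokes has nonzero coefficient (Willwacher [8, Theorem 1.1 and Proposition 9.1]).

### 2.4. Globalization

**Proposition 3.** *The following $L_\infty$ morphisms exist, have polydifferential coefficients, and are natural under all local diffeomorphisms.*

*(i) A morphism $\Psi:T\to D_{\rm Conn}$ with $\Psi_1=\mathrm{hkr}+(\text{terms of positive }\delta\text{-degree})$.*

*(ii) For odd $k\ge3$ and $t\in\mathbb R$, a morphism $T\to T_{\rm Conn}$ with first coefficient $\exp(t\,q_k(\delta\Gamma))$. Here $q_k\in\mathcal S$ has weight $k$, is independent of $M$, and has the form*
$$q_k=c_ks_k+(\text{products of at least two of }s_3,s_4,\dots),\qquad c_k\ne0.$$

*Proof.* **Step 1: a resolution.** Let $y^i$ be the linear fibre coordinates on $TM$. Let $\widehat L$ consist of forms on $M$ with values in formal polyvector fields, or formal polydifferential operators of bounded order, in $y$, with coefficients in $\mathcal B_{\rm Conn}$. The weight bound is imposed separately on each Taylor coefficient in $y$. The bracket is taken in the variables $y$.

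In a chart, the formal exponential map of the variable connection is
$$\exp_x(y)=x+z,\qquad z^i=y^i-\tfrac12\Gamma^i_{lj}y^ly^j+\cdots.$$
By the geodesic equation, its coefficients lie in $\mathcal B^0_{\rm Conn}$. Let $\mathbf d=dx^i\partial_i^{\rm tot}+\delta$ act on coefficients, with $y$ fixed. Define $\omega=\omega^i\,\partial/\partial y^i$ by $(\mathbf d+\omega)(x+z)=0$. Then
$$\omega^i|_{y=0}=-dx^i,\qquad \omega^i|_{dx=0}=\tfrac12\,\delta\Gamma^i_{lj}\,y^ly^j+O(y^3).\tag{1}$$

The derivation $\mathbf d+\omega$ is the unique continuous extension of the differential on coefficients that kills $f(\exp_xy)$ for all $f\in C^\infty(M)$. It is therefore independent of the chart. Its square kills the coefficients and $z$, so it is zero. Hence
$$\widehat d=\mathbf d+[\omega,\cdot\,]+d_H$$
makes $\widehat L$ a dgla.

Define $j:L_{\rm Conn}\to\widehat L$ by taking the Taylor expansion at $x$ and pulling it back by $\exp_x$. In a chart, it acts on coefficients and derivatives by
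$$b\mapsto\sum_\alpha(\partial^{\rm tot})^\alpha b\;\frac{z^\alpha}{\alpha!},\qquad \frac{\partial}{\partial x^i}\mapsto\frac{\partial}{\partial z^i}.$$
On coefficients, $j$ is multiplicative and turns $\partial_i^{\rm tot}$ into $\partial/\partial z^i$. Since $(\mathbf d+\omega)z^i=-dx^i$, we have $(\mathbf d+\omega)j(b)=j(\delta b)$, and $\mathbf d+\omega$ commutes with $\partial/\partial z^i$. Thus $j$ is a dgla morphism.

**Step 2: a contraction.** Let $\sigma$ set $y=dx=0$ in all coefficients. The map $\sigma j$ is the identity on polyvectors and is unitriangular with respect to order on polydifferential operators. Consequently
$$\widehat L=\operatorname{im}j\oplus\ker\sigma.$$
Put $p=(\sigma j)^{-1}\sigma$.

Let $\partial=dx^i\,\partial/\partial y^i$, acting on coefficients. By (1), $\widehat d+\partial$ lowers neither the $y$-degree nor the $dx$-degree. Hence $\ker\sigma$ is a subcomplex and $p$ is a chain map.

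On terms of total degree $m>0$ in $(y,dx)$, put $\eta=m^{-1}y^i\iota_{\partial/\partial x^i}$. Then $\partial\eta+\eta\partial=1$ on $\ker\sigma$. The operator $N=-(\widehat d\eta+\eta\widehat d)$ is the identity plus terms that raise the $y$-degree. It is therefore invertible on $\ker\sigma$, and it commutes with $\widehat d$. Thus $p$ and
$$h=-\eta N^{-1}(1-jp)$$
form a natural contraction for $j$.

**Step 3: twisting.** Extend an admissible morphism $F$ linearly over forms and over $\mathcal B_{\rm Conn}$. In a chart, $\omega$ is a Maurer–Cartan element for $\mathbf d$, and admissibility implies that $F$ sends it to itself. Therefore
$$F^\omega_r(\gamma_1,\dots,\gamma_r)=\sum_{m\ge0}\frac1{m!}F_{m+r}(\omega,\dots,\omega,\gamma_1,\dots,\gamma_r)$$
is an $L_\infty$ morphism for $\widehat d$. The sum is finite, because each insertion of $\omega$ lowers the polyvector or Hochschild degree of the output by one.

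A change of chart acts linearly on $y$. It changes $\mathbf d$, and hence $\omega$, by a one-form with values in linear vector fields. By admissibility, $F^\omega:\widehat T\to\widehat L$ is globally defined and natural.

Take $F$ from (K), precompose $F^\omega$ with $j|_T$, and apply Lemma 1(ii). The term $m=0$ contributes $p\,\mathrm{hkr}\,j=\mathrm{hkr}$ to the first coefficient. The other terms have positive $\delta$-degree after applying $p$. This gives $\Psi$.

**Step 4: wheels.** Put $\Xi=\Xi^{(k)}$. It vanishes on $k+1$ vector fields, since $2k>k+1$. It also vanishes if one argument is a linear vector field, since all valences are at least three. Thus $\mathrm{id}+\varepsilon\Xi$ is admissible over the dual numbers, and Step 3 gives a natural $L_\infty$ derivation $\Xi^\omega$ of $\widehat T$.

The corresponding coderivation of the symmetric coalgebra lowers the total $\psi$-degree, so it is locally nilpotent. Hence $\exp(t\Xi^\omega)$ is an $L_\infty$ automorphism with first coefficient $\exp(t\Xi_1^\omega)$.

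We compute $\Xi_1^\omega(\gamma)=\Xi(\omega,\dots,\omega,\gamma)/k!$. In a contributing directed graph, each $\omega$-vertex has at most one outgoing edge, hence at least two incoming edges. There are only $2k$ edges. So each $\omega$-vertex has exactly two incoming edges and one outgoing edge, and no edge enters $\gamma$.

Each $\omega$-vertex receives at most one edge from $\gamma$, hence at least one of the $k$ edges leaving $\omega$-vertices. It therefore receives exactly one edge of each kind. Thus the $\omega$-vertices form disjoint directed cycles, of length at least three, and all are joined to $\gamma$.

A cycle of length $r$ contributes $\pm\operatorname{tr}\mathbf A^r$, where $A^i_{lj}=\partial^2\omega^i/\partial y^l\partial y^j$. So $\Xi_1^\omega=q_k(A)$ for a universal polynomial $q_k$ in $s_3,s_4,\dots$ of weight $k$.

The terms with one cycle come from the wheel, with a choice of hub and of direction of the rim. The automorphisms of the wheel act transitively on these choices. Since $k$ is odd, they permute the edges evenly. As $\omega$ is an even superfunction, all these terms are equal. Hence $c_k\neq0$ by (W).

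Finally, $\sigma A=\delta\Gamma$ by (1). Applying Lemma 1(ii) to $\exp(t\Xi^\omega)\circ j|_T$ proves (ii).

In both constructions, each Taylor coefficient in $y$ at each stage is a finite universal differential expression. The resulting morphisms are therefore polydifferential and respect our boundedness conventions. ∎

## 3. Proof of Theorem A

Put $Q=P/\mathrm{td}^{1/2}$. By Theorem 0, conditions (b) and (c) say that $Q(R)$ preserves brackets and products, respectively, on $H(\mathfrak g,T)$. Clearly (a) implies (b).

### 3.1. Multiples of $s_1$ are null-homotopic

Consider the divergence operator of $\nabla$ on polyvector fields:
$$\Delta=\frac{\partial^2}{\partial x^i\,\partial\psi_i}+\Gamma^i_{il}\frac{\partial}{\partial\psi_l}.$$
It is natural in $\nabla$, so $[\mathcal L_a,\Delta]=(\mathcal L_a\nabla)^i_{il}\,\partial/\partial\psi_l$. Therefore
$$d_{CE}\Delta+\Delta d_{CE}=s_1(R).$$
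For every $f\in\mathcal S$, the operator $\Delta f(R)$ is thus a null-homotopy of $(s_1f)(R)$.

### 3.2. (b) implies (c)

Give $M\times\mathbb R$ the product connection and the trivial action on the new coordinate $t$. If $\alpha,\beta$ are homogeneous cocycles on $M$, then $\psi_t\alpha$ and $t\beta$ are cocycles on $M\times\mathbb R$, and
$$[\psi_t\alpha,t\beta]\big|_{t=\psi_t=0}=\pm\alpha\beta.$$
The sign depends only on the total degrees. Restriction to $t=\psi_t=0$ is a chain map. The operator $Q(R)$ commutes with it and with multiplication by $t$ and $\psi_t$. So preservation of brackets on $M\times\mathbb R$ implies preservation of products on $M$.

### 3.3. (c) implies (d)

We use abelian actions by homogeneous quadratic vector fields, with the flat connection. For these,
$$R^i_{lj}=\xi^a\,\partial_l\partial_jX_a^i.$$
Every coboundary vanishes at the origin. Thus two cohomologous cochains with constant coefficients are equal.

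**A test action.** Fix $d\ge2$. Let $M_d$ be the vector space with coordinates $x^{rb}$ ($1\le r,b\le d$) and $v_0,\dots,v_d$. The vector fields
$$X_{rb}=x^{rb}\,(v_r\partial_{v_r}-v_0\partial_{v_0})$$
commute and have zero divergence. Hence a nonzero constant top-degree polyvector $\nu$ is a cocycle. Put
$$\theta_r=\sum_{b=1}^d\xi^{rb}\frac{\partial}{\partial\psi_{x^{rb}}}\quad(1\le r\le d),\qquad \theta_0=-\sum_{r=1}^d\theta_r.$$
The matrix $\mathbf R$ is triangular, with diagonal entries $\theta_0,\dots,\theta_d$ and zeros. Therefore
$$s_k(R)=\sum_{r=0}^d\theta_r^k.$$

The cochains $\theta_1^{m_1}\cdots\theta_d^{m_d}\nu$, with all $m_r\le d$, are nonzero and have distinct multidegrees. They are thus linearly independent. The power sums of degrees $2,\dots,d$ in $d+1$ variables with sum zero are algebraically independent. Consequently
$$f\mapsto f(R)\nu\ \text{ is injective on polynomials in }s_2,s_3,\dots\text{ of weight at most }d.\tag{2}$$
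Together with §3.1 and the fact that $\mathrm{hkr}$ is a quasi-isomorphism, this proves the last assertion of Theorem A.

**The logarithm of $Q$ is linear modulo $s_1$.** Let $\overline Q=Q|_{s_1=0}$. Consider $M_d\times M_d$ with the product action, and mark the two factors by primes. Here $s_k=s_k'+s_k''$. Applying (c) to $\nu'$ and $\nu''$ gives
$$\overline Q(s'+s'')\,\nu'\nu''=\overline Q(s')\,\overline Q(s'')\,\nu'\nu''.$$
Apply (2) in each factor and let $d$ grow. We obtain the formal identity $\overline Q(s'+s'')=\overline Q(s')\overline Q(s'')$. Thus $\log\overline Q$ is additive, hence linear:
$$\overline Q=\exp\Big(\sum_{k\ge2}a_ks_k\Big).$$

**The even coefficients vanish.** Lift the action to $T^*M_d$, with momenta $p_{rb}$ and $\zeta_r$. With $E_r=v_r\partial_{v_r}-\zeta_r\partial_{\zeta_r}$, the lifted fields are
$$x^{rb}(E_r-E_0)-(v_r\zeta_r-v_0\zeta_0)\,\partial_{p_{rb}}.$$
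They are quadratic and preserve the canonical constant Poisson bivector $\pi$. The matrix $\mathbf R$ is again triangular, now with diagonal entries $\pm\theta_r$ and zeros. Hence
$$s_k(R)=\big(1+(-1)^k\big)\sum_{r=0}^d\theta_r^k.$$

Every product of two $\theta$'s kills $\pi$, so $Q(R)\pi=\pi$. By (c), $Q(R)$ also fixes the top power of $\pi$. Suppose some even coefficient $a_k$ is nonzero. Choose the least such $k$ and take $d\ge k$. The weight $k$ part of $Q(R)$ is then $2a_k\sum_r\theta_r^k$. As in (2), it does not kill a nonzero constant top-degree polyvector. This contradiction proves (d).

Only abelian quadratic actions were used, and this class is closed under $M\mapsto M\times\mathbb R$. This proves the assertion about testing (b) and (c).

### 3.4. (d) implies (a)

The morphisms of Proposition 3(ii) are natural, hence $\mathfrak g$-equivariant. Extend them $\Lambda\mathfrak g^*$-linearly and compose with $\mathrm{ev}_\nabla$. By Lemma 2, we get $L_\infty$ endomorphisms of $C(\mathfrak g,T)$ with invertible first coefficient $\exp(t\,q_k(R))$.

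In particular, the series $\exp(q_k)$ preserves brackets on $H(\mathfrak g,T)$ for every $\mathfrak g$-manifold. By §§3.2–3.3, $q_k$ is linear modulo $s_1$. It does not involve $s_1$, so $q_k=c_ks_k$.

Assume (d). Compose the automorphisms with $t=a_k/c_k$ for odd $k$ with $3\le k\le n$, and then apply the morphism of Theorem 0. The result is an $L_\infty$ quasi-isomorphism with first coefficient
$$\mathrm{hkr}\circ\big(\mathrm{td}^{1/2}\exp(a_3s_3+a_5s_5+\cdots)\big)(R).$$
By §3.1 this is homotopic to $\mathrm{hkr}\circ P(R)$. Lemma 1(i) gives the required $L_\infty$ quasi-isomorphism.

This proves (b), and hence (c), for all $\mathfrak g$-manifolds. The failure of multiplicativity is a chain map $C(\mathfrak g,T)^{\otimes2}\to C(\mathfrak g,D)$. By (c) and the Künneth formula, it vanishes in cohomology. Over a field it is therefore null-homotopic. This completes the proof of Theorem A. ∎

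## 4. Proof of Theorem B

An AHS geometry determines an affine family of connections, but no preferred member. Proposition 3 gives a formality morphism depending on a member of this family. We remove that dependence with a natural averaging operator, which is itself a differential operator.

### 4.1. Weyl structures and the Casimir operator

Put $V=\mathfrak s/(\mathfrak s_0\oplus\mathfrak s_1)\cong\mathfrak s_{-1}$, so that $TM=\mathcal G\times_HV$. The Killing form identifies $\mathfrak s_1$ with $V^*$. We use two standard facts.

**Weyl structures** [10, §5.1]. The bundle $W=\mathcal G/H_0$ is an affine bundle modelled on $T^*M$. Each section determines a connection on $TM$. Changing the section by a one-form $\Upsilon$ changes the connection by a tensor that depends linearly and pointwise on $\Upsilon$.

Taking torsion-free parts therefore gives a natural affine bundle map $W\to\mathrm{Conn}$, written $w\mapsto\nabla^w$. It induces natural dgla morphisms $L_{\rm Conn}\to L_W$.

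**The curved Casimir operator** [11, Theorem 1 and Proposition 2]; see also [12, §2.4]. For a finite-dimensional $H$-module, view sections of the associated bundle as equivariant functions on $\mathcal G$. For Killing-dual bases $e_a,e^a$ of $\mathfrak s$, put
$$\mathcal C=\sum_a\varpi^{-1}(e_a)\,\varpi^{-1}(e^a).$$
This is a natural differential operator, and it commutes with maps induced by $H$-module homomorphisms.

Choose a Cartan subalgebra in $(\mathfrak s_0)_{\mathbb C}$ and a positive system containing the roots of $\mathfrak s_{-1}$. Let $\rho$ be the half-sum of the positive roots. If $\mathfrak s_1$ acts trivially on the module, then $\mathcal C$ has order zero. On an irreducible constituent of the complexification with highest weight $\mu$, it acts by
$$c(\mu)=(\mu,\mu+2\rho).\tag{3}$$
The cited papers use the opposite positive system, and so state (3) in terms of lowest weights.

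### 4.2. Averaging

Call a module *contravariant* if it is a direct sum of $GL(V)$-submodules of tensor powers $V^{\otimes m}$, $m\ge0$. We use the same word and letter for the associated bundle. A section of an infinite direct sum has finitely many nonzero components.

**Proposition 4.** *For each contravariant $F$ there is a natural linear operator*
$$\mathrm{Av}:\Gamma(\mathcal B_W^0\otimes F)\to\Gamma(F)$$
*that is the identity on $\Gamma(F)$ and commutes with $GL(V)$-equivariant maps $F\to F'$. For $F$ of finite rank, it is a differential operator on each step of the weight filtration.*

*Proof.* **Step 1: from jets to values.** For $u\in\mathcal G$ and small $X\in\mathfrak s$, let $\mathrm{Fl}^X(u)$ be the time-one flow of $\varpi^{-1}(X)$. The map
$$\mathfrak s_{-1}\ni X\longmapsto\mathrm{Fl}^X(u)H_0\in W$$
parametrizes the graph of a local section of $W$. Its infinite jet depends only on $uH_0$, because $H_0$ preserves $\mathfrak s_{-1}$. This defines a natural map $\mathcal N:W\to J^\infty W$ over $M$. (These sections are the normal Weyl structures of [10].)

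We check that $\mathcal N$ is polynomial on fibres. The points of a fibre are $ue^ZH_0$ with $Z\in\mathfrak s_1$, and equivariance of $\varpi$ gives
$$\mathrm{Fl}^X(ue^Z)=\mathrm{Fl}^{\mathrm{Ad}(e^Z)X}(u)\,e^Z.$$
In a local trivialization write $\mathrm{Fl}^Y(u)=(\chi(Y),g(Y))\in M\times H$. The graph attached to $ue^ZH_0$ is then
$$X\longmapsto\big(\chi(\mathrm{Ad}(e^Z)X),\ g(\mathrm{Ad}(e^Z)X)\cdot Z\big),$$
where $H$ acts affinely on $H/H_0\cong\mathfrak s_1$.

Since $\mathrm{Ad}(e^Z)$ is polynomial in $Z$, so is each Taylor coefficient in $X$ of this map. The linear term of the first component is invertible and independent of $Z$, because $\mathrm{Ad}(e^Z)X\equiv X$ modulo $\mathfrak s_0\oplus\mathfrak s_1$. Formal inversion of that component therefore preserves polynomiality, with universal degree bounds.

Thus $\mathcal N^*$ maps $\mathcal B_W^0$ to the bundle $\mathrm{Pol}$ of fibrewise polynomial functions on $W$, and it fixes $1$. It remains to construct a retraction $\Gamma(\mathrm{Pol}\otimes F)\to\Gamma(F)$.

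**Step 2: a spectral gap.** We may assume that $F$ has finite rank. It is completely reducible under $\mathfrak s_0$. By (3), it splits into $H$-submodules $F_c$ on which $\mathcal C$ acts by a real scalar $c$.

The bundle $\mathrm{Pol}_{\le d}\otimes F_c$ is associated with a finite-dimensional $H$-module. Filter it by polynomial degree. The operator $\mathcal C$ preserves this filtration. The graded pieces are $S^eV\otimes F_c$ for $0\le e\le d$, and $\mathfrak s_1$ acts trivially on them.

We claim that, for $e\ge1$, every eigenvalue on $S^eV\otimes F_c$ is strictly greater than $c$. First, if $\beta,\beta'$ are roots of $\mathfrak s_{-1}$, then $\beta+\beta'$ has degree $-2$. It is neither a root nor zero, so
$$(\beta,\beta')\ge0.\tag{4}$$
A highest weight in $S^eV\otimes F_c$ has the form $\mu+\lambda$, where $\mu$ is a highest weight in $F_c$ and $\lambda$ is a weight of $S^eV$. The weight $\lambda$ is a nonempty sum of roots of $\mathfrak s_{-1}$. Since $F$ is contravariant, $\mu$ is also a sum of such roots, possibly empty. By (4), $(\mu,\lambda)\ge0$. Therefore
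$$c(\mu+\lambda)-c(\mu)=(\lambda,\lambda)+2(\mu,\lambda)+2(\rho,\lambda)>0,$$
as claimed.

**Step 3: projection.** Let
$$f_d(t)=\prod_{e=1}^d\ \prod_{c'}\frac{t-c'}{c-c'},$$
where $c'$ runs over the eigenvalues on $S^eV\otimes F_c$. The factor of $f_d(\mathcal C)$ indexed by $e$ maps filtration level $e$ into level $e-1$. Hence $f_d(\mathcal C)$ maps $\Gamma(\mathrm{Pol}_{\le d}\otimes F_c)$ into $\Gamma(F_c)$. It is the identity on $\Gamma(F_c)$.

These retractions are compatible as $d$ grows, since each additional factor is the identity on $\Gamma(F_c)$. For the same reason, two modules $F,F'$ can be treated with a common polynomial in $\mathcal C$ for each $c$. So the retractions commute with equivariant maps $F\to F'$. Sum over $c$ and precompose with $\mathcal N^*$ to obtain $\mathrm{Av}$. ∎

### 4.3. A natural contraction

**Proposition 5.** *The inclusion $L\to L_W$ has a natural contraction $(p_W,h_W)$, given by differential operators on subbundles of finite rank, such that $p_W$ kills terms of positive $\delta$-degree. Moreover, $\mathrm{hkr}:T\to D$ has a natural homotopy inverse, with natural homotopies.*

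*Proof.* The complex $L_W$ is the space of sections of a bundle of complexes $E$, since $\delta+d_H$ is $C^\infty(M)$-linear. Filter $E$ by weight plus total order, where the total order of a $q$-vector is $q$.

We compare $E$ with an algebraic model. Let $\mathcal B_0$ be the polynomial de Rham complex of the space $\widehat S(V^*)\otimes V^*$ of formal one-forms on $V$. It is generated by the spaces $S^rV\otimes V$ and their differentials. Let $L_0$ be the complex of objects with constant coefficients:
$$T_0=\Lambda V,\qquad D_0=\bigoplus_{k\ge0}(SV)^{\otimes k}.$$
Then $E_0=\mathcal B_0\otimes L_0$ is a complex of contravariant modules with $GL(V)$-equivariant differential. Grade it, and hence filter it, by the number of factors $V$. In each cohomological degree, the filtration steps of $E$ and $E_0$ have finite rank.

A section $w$ of $W$ near $x$ determines an isomorphism $\kappa_w:E_x\to(E_0)_x$ as follows. Write a variable section of $W$ as $w+\Upsilon$. Then express the jet of the one-form $\Upsilon$, and all polyvectors or polydifferential operators at $x$, in the normal coordinates of $\nabla^w$ at $x$. This natural construction has three properties.

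- It is an isomorphism of complexes, preserves the $\delta$-degree, and identifies the fibre of $L$ with $L_0$.
- It is filtered, and its associated graded map is independent of $w$. Indeed, changing $w$ translates $\Upsilon$ and changes coordinates by a map tangent to the identity. Both operations alter only terms of lower filtration degree.
- On each filtration step it depends polynomially on a finite jet of $w$, as do the Taylor coefficients of the exponential map.

For $e\in L_W$, the function $w\mapsto\kappa_we$ is therefore a section of $\mathcal B_W^0\otimes E_0$. Define
$$\Sigma:L_W\to\Gamma(E_0),\qquad \Sigma(e)=\mathrm{Av}(w\mapsto\kappa_we).$$

By Proposition 4, $\Sigma$ is a natural filtered chain map. It preserves the $\delta$-degree and sends $L$ into $\Gamma(L_0)$. The top component of $\kappa_we$ is independent of $w$, so $\mathrm{Av}$ fixes it.

It follows that, for any fixed section $w_0$, the operator $\Sigma\kappa_{w_0}^{-1}$ is the identity plus a differential operator that lowers the filtration. It is inverted by a geometric series that is finite on each filtration step. Thus $\Sigma$ is an isomorphism with differential inverse. The same argument shows that it restricts to an isomorphism $L\cong\Gamma(L_0)$.

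The radial homotopy of the Poincaré lemma contracts $\mathcal B_0$ onto $\mathbb R$, equivariantly for $GL(V)$. Tensor it with $L_0$ and transport it by $\Sigma$. This gives $(p_W,h_W)$.

Finally, $\kappa_w\mathrm{hkr}(\gamma)$ is independent of $w$. So $\Sigma\circ\mathrm{hkr}$ is induced by the antisymmetrization map $T_0\to D_0$. By the algebraic HKR theorem, this map is a quasi-isomorphism. Both complexes consist of semisimple $GL(V)$-modules, so it is a $GL(V)$-equivariant homotopy equivalence. Transporting by $\Sigma$ proves the last assertion. ∎

### 4.4. Conclusion

**Part (1).** Compose the morphism $\Psi$ of Proposition 3 with $D_{\rm Conn}\to D_W$. Apply Lemma 1(ii) with the contraction of Proposition 5. The result is a natural $L_\infty$ morphism $U:T\to D$ with polydifferential coefficients. Since $p_W$ fixes $D$ and kills terms of positive $\delta$-degree, $U_1=\mathrm{hkr}$.

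**Part (3).** Natural operators commute with automorphisms. Differentiating along local flows shows that they also commute with infinitesimal automorphisms. So $U$ restricts to invariants, as do the homotopy inverse of $\mathrm{hkr}$ and the homotopies of Proposition 5. The restriction of $U$ is therefore a quasi-isomorphism.

**Part (2).** By equivariance, $\mathrm{id}\otimes U$ is an $L_\infty$ morphism $C(\mathfrak g,T)\to C(\mathfrak g,D)$. Its first coefficient $\mathrm{id}\otimes\mathrm{hkr}$ is a homotopy equivalence by Proposition 5.

For $k\ge1$, the natural map $s_k(\delta\Gamma):T\to T_W$ has $\delta$-closed values of positive $\delta$-degree. Hence
$$s_k(\delta\Gamma)=\delta\lambda_k,\qquad\text{where }\lambda_k=h_W\circ s_k(\delta\Gamma).$$
The map $\lambda_k$ is $\mathfrak g$-equivariant of degree $-1$, so $\mathrm{id}\otimes\lambda_k$ anticommutes with $d_{CE}$.

Choose a global section $w$ of $W$, and let $R$ be the Atiyah cocycle of $\nabla^w$. By Lemma 2, $\mathrm{ev}_w\circ(\mathrm{id}\otimes\lambda_k)$ is a null-homotopy of $s_k(R)$. Therefore $\mathrm{td}^{1/2}(R)$ is homotopic to the identity. By Theorem 0, the untwisted map $\mathrm{hkr}$ is multiplicative up to homotopy and induces an isomorphism of Gerstenhaber algebras. ∎
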